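\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}\def\S{\mathbb{S}}\def\U{\mathbb{U}}
\def\cH{\mathcal{H}}\def\cZ{\mathcal{Z}}\def\ch{\mathfrak{h}}
\let\ep=\varepsilon
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Rotational hypersurfaces of prescribed mean curvature:\\[0.2cm] the general case and a converse to Delaunay's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the complete rotational hypersurfaces of $\R^{n+1}$ whose mean curvature is an arbitrary $C^1$ function $\ch$ of their angle function. By transforming the profile equation into Loewner's equation, we prove that Delaunay's classification holds if and only if $\ch$ is even and has no zeros. For non-even $\ch>0$, the neck sizes of the unduloids can form any prescribed compact set. We also construct in $\R^3$ a non-even $\ch$ that admits a sphere and the full family of nodoids.
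\end{abstract}

\noindent{\small Mathematics Subject Classification: 53A10, 53C42, 34C05, 30C62.}

\section{Introduction}

Let $n\geq2$ and $\cH\in C^1(\S^n)$. An oriented hypersurface $\Sigma$ immersed in $\R^{n+1}$, with Gauss map $\eta$, is an \emph{$\cH$-hypersurface} if its mean curvature is $\cH\circ\eta$. We consider rotationally symmetric functions $\cH$, for which the equation reads
\begin{equation}\label{presH}
H_\Sigma=\ch(\nu),\qquad \nu:=\langle\eta,e_{n+1}\rangle,\qquad \ch\in C^1([-1,1]).
\end{equation}
Our subject is the connected solutions that are rotational around the $x_{n+1}$-axis.

Bueno, G\'alvez and Mira developed the global theory of $\cH$-hypersurfaces in \cite{BGM2}, and studied the rotational ones in \cite{BGM1}. Their main theorem \cite[Theorem 4.1]{BGM1} states that, if $\ch$ is \emph{positive and even}, Delaunay's list remains valid: there are only a cylinder, a convex sphere, a family of unduloids and a family of nodoids. They also constructed bowls and catenoids for some functions with zeros, and showed by examples that the list can fail if $\ch$ is not even.

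Among non-even functions, the affine ones have been treated in full: see \cite{CSS} for translating solitons, L\'opez \cite{Lo} for $n=2$, and Bueno and Ortiz \cite{BO} for every $n$. The Delaunay-type theorem has been carried over to other ambient spaces \cite{B1} and to helicoidal surfaces \cite{Ba}, again for even functions. Evenness is sometimes described as necessary (see e.g. \cite{B2}), in the sense that there are examples where the theorem fails without it. We are not aware of a classification for general $\ch$, or of a proof that Delaunay's list fails for \emph{every} non-even $\ch$. The purpose of this paper is to give both.

The paper is organized as follows. In Section \ref{sec:phase} we cut each profile curve at its necks and bulges, and encode the phase space in two monotone functions $B_+,B_-$ of one variable.

In Section \ref{sec:class} we classify the complete rotational $\cH$-hypersurfaces for every $\ch\in C^1([-1,1])$, with no assumption on sign or parity (Theorem \ref{class}). All of them are proper, none is a torus, and their ends are of seven types. The Delaunay-type examples correspond to the points where $B_+=B_-<\infty$.

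In Section \ref{sec:conv} we prove that \emph{Delaunay's list holds if and only if $\ch$ is even and has no zeros}, and that it suffices to test this on embedded hypersurfaces (Theorem \ref{iff}). This is a center problem for a vector field that is only $C^1$, so power series are not available. We show instead that the profile equation is the chordal Loewner equation in disguise, and that $B_\pm$ are conformal weldings. The result then follows from the theorem of Marshall, Rohde and Lind \cite{MR,Li} on slits generated by that equation.

In Section \ref{sec:ex} we show that these results are sharp. All seven types of ends occur, and the set of unduloids can be prescribed (Theorem \ref{real}). Moreover, nodoids do not detect evenness: for $n=2$ there is a non-even $\ch>0$ that admits a sphere and nodoids of every neck size (Theorem \ref{nod}).

\section{Phase space analysis: necks and bulges}\label{sec:phase}

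Put $m=n-1$. Let $(x(s),z(s))$, $x>0$, be the profile curve of $\Sigma$, with $x'=\cos\theta$ and $z'=\sin\theta$. As in \cite{BGM1}, we orient it so that $\nu=\cos\theta$. The principal curvatures are $\theta'$ and, with multiplicity $m$, $\sin\theta/x$. So \eqref{presH} becomes the $C^1$ system
\begin{equation}\label{sys}
x'=\cos\theta,\qquad \theta'=n\ch(\cos\theta)-m\frac{\sin\theta}{x}
\end{equation}
on $(0,\infty)\times(\R/2\pi\mathbb Z)$. Hypersurfaces are considered up to vertical translations. The change $(z,\theta)\mapsto(-z,-\theta)$ replaces $\ch$ by $-\ch$, so \emph{we assume $\ch(0)\geq0$}, and set
$$r_0:=\frac{m}{n\ch(0)}\in(0,\infty].$$
If $r_0<\infty$, the only equilibrium is $e_0=(r_0,\pi/2)$, which gives the cylinder of radius $r_0$. If $r_0=\infty$ there is none.

Away from $e_0$, the critical points of $x(s)$ are non-degenerate. They are minima (\emph{necks}) if $\sin\theta=-1$, or if $\sin\theta=1$ and $x<r_0$. They are maxima (\emph{bulges}) if $\sin\theta=1$ and $x>r_0$. They divide each maximal non-constant orbit into \emph{arcs}, alternately of \emph{type $+$} (where $\cos\theta>0$) and of \emph{type $-$} (where $\cos\theta<0$). On an arc we regard $p=\sin\theta$ as a function of $x$, as is done e.g. in \cite{CC}. The arcs of type $\pm$ are then the maximal solutions in $\{x>0,\ |p|<1\}$ of
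\begin{equation}\label{arc}
\frac{dp}{dx}=f(p)-\frac{mp}{x},\qquad f=f_\pm,\qquad f_\pm(p):=n\ch\big(\pm\sqrt{1-p^2}\big).
\end{equation}
Equivalently, $(x^mp)'=x^mf(p)$. The functions $f_\pm$ are even, continuous on $[-1,1]$ and $C^1$ on $(-1,1)$. Note that $f_+=f_-$ exactly when $\ch$ is even.

Let $p$ be an arc defined on $(x_1,x_2)$. If $x_1>0$, then $p\to\pm1$ at $x_1$, and the limit $1$ requires $x_1\leq r_0$. If $x_2<\infty$, then $p\to1$ at $x_2$ and $x_2\geq r_0$. We define the \emph{neck size} and the \emph{bulge radius} of the arc as
$$a:=x_1\,p(x_1)\in(-\infty,r_0],\qquad b:=x_2\in[r_0,\infty],$$
with $a=0$ if $x_1=0$. Thus the neck size carries a sign. When $r_0<\infty$, an arc with $a=r_0$ or $b=r_0$ converges to $e_0$ and has infinite length.

\begin{lem}\label{arcs}
Let $M=\max|f_\pm|$. The following properties hold.
\begin{enumerate}
\item For each $a<r_0$ there is exactly one arc of each type with neck size $a$. For each $b\in(r_0,\infty)$ there is exactly one of each type with bulge radius $b$. The arcs with $a=0$ generate regular graphs that meet the axis orthogonally.
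\item If $b=\infty$, then $p$ tends to a zero of $f$ as $x\to\infty$.
\item If $b<\infty$ and $a>0$, the only critical point of $p$ is a minimum with value $q>0$, and $f>0$ on $[q,1]$. If $b<\infty$ and $a\leq0$, then $p'>0$, and $f>0$ on $[0,1]$. In both cases the total increment of $z(s)$ along the arc is positive.
\item $|p|\leq |a|/x+M(x-|a|)$. If $2M\delta\leq1$, the part of the profile curve of an arc in $\{x\leq\delta\}$ has length at most $3\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\neq0$, and for $b$, item 1 is existence and uniqueness for \eqref{sys}. If $a=0$, then $x^mp\to0$ at $0$, so \eqref{arc} is equivalent to $p(x)=x\int_0^1\tau^mf(p(x\tau))\,d\tau$. By the contraction principle this has a unique local solution, which is $C^1$ up to $x=0$ and vanishes there.

At a critical point, $p''=mp/x^2$. So, unless $p\equiv0$, each critical point is a strict minimum with positive value or a strict maximum with negative value. Hence there is at most one. If $b=\infty$, then $p$ has a limit $p_\infty$, and $p'\to f(p_\infty)$, which must vanish. This is item 2.

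Let $b<\infty$. Since $p$ ends at $1$, it has no local maximum. It has a minimum if $a>0$. It has none if $a\leq0$, since it would have to decrease to a positive value. The positivity of $f$ follows from $f(p)=p'+mp/x$ on the increasing branch and from $f(1)>0$; when $a=0$, note that $f(0)=0$ would force $p\equiv0$. If $a\geq0$, then $z'=p>0$. If $a<0$, the increment of $z$ is
$$\int_{-1}^1\frac{p\,dp}{\sqrt{1-p^2}\,\big(f(p)-mp/x\big)}>0,$$
because the last factor is smaller than $f(p)$ for $p>0$ and larger for $p<0$.

Integrating $(x^mp)'=x^mf$ gives the first estimate of item 4. For $2Mx\leq 1$ it yields $1-p^2\geq(x-|a|)/(2x)$. So the length in question is at most $\int_{|a|}^\delta\sqrt{2\delta/(x-|a|)}\,dx\leq3\delta$.
\end{proof}

\begin{lem}\label{eq}
Let $r_0<\infty$. The arcs that converge to $e_0$ do so either all as $s\to+\infty$ or all as $s\to-\infty$. If $\ch'(0)=0$ there are none. In particular, two arcs of different types cannot both have $a=r_0$, or both have $b=r_0$.
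\end{lem}

\begin{proof}
The linearization at $e_0$ has determinant $m/r_0^2$ and trace $-n\ch'(0)$. If $\ch'(0)\neq0$, then $e_0$ is a sink or a source. If $\ch'(0)=0$, the eigenvalues are imaginary, so an orbit converging to $e_0$ winds around it and contains infinitely many necks.
\end{proof}

For $a<r_0$, let $B_\pm(a)\in[r_0,\infty]$ be the bulge radius of the arc of type $\pm$ with neck size $a$.

\begin{lem}\label{mono}
If two arcs of the same type have neck sizes $a<\tilde a\leq r_0$, then $b\geq\tilde b$. The functions $B_\pm$ are continuous and non-increasing, and they are strictly decreasing where their values lie in $(r_0,\infty)$.
\end{lem}

\begin{proof}
By Lemma \ref{eq} we cannot have $b=\tilde a=r_0$. So either $\tilde b\leq|a|<b$, or both arcs are defined just to the right of $\max\{|a|,|\tilde a|\}$. In the second case $p<\tilde p$ there, because $p$ starts at $-1$ or $\tilde p$ starts at $1$. Since the graphs do not cross, $p$ cannot reach $1$ before $\tilde p$ does.

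Strict monotonicity follows from Lemma \ref{arcs}(1). If $B_\pm(\tilde a)<b<B_\pm(a)$, the arc with bulge radius $b$ has its neck size between $a$ and $\tilde a$. So $B_\pm$ has no jumps.
\end{proof}

We will also use the usual comparison theorem for \eqref{arc}, taking $x$ as a function of $p$ near $p=\pm1$. It says that if $f\leq\tilde f$ and $f(1)=\tilde f(1)$, the arc of $f$ lies below the arc of $\tilde f$ with the same neck size. If moreover $r_0<B(a)<\infty$, and $f<\tilde f$ somewhere along that arc, then $\tilde B(a)<B(a)$.

By Lemma \ref{arcs}(1), the maximal solutions of \eqref{sys}, together with their endpoints on the axis, generate exactly the complete rotational $\cH$-hypersurfaces. For $0\neq a<r_0$ we denote by $\Sigma_a$ the one that has a neck of size $a$. Finally, we define
$$\cZ:=\{a<r_0:\ B_+(a)=B_-(a)\}.$$
This set is closed in $(-\infty,r_0)$. If $r_0<\infty$, then $B_\pm>r_0$ on $\cZ$, by Lemma \ref{eq}. If $r_0=\infty$, then $B_\pm\equiv\infty$ and $\cZ=\R$.

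\section{Classification for an arbitrary prescribed function}\label{sec:class}

Delaunay's non-compact hypersurfaces are periodic, and so they are their own asymptotic models. For general $\ch$ we must also allow hypersurfaces that travel from one model to another.

As in \cite{BGM1}, an \emph{unduloid} (resp. a \emph{nodoid}) is an embedded (resp. non-embedded) complete rotational $\cH$-hypersurface, other than the cylinder, that is diffeomorphic to $\S^{n-1}\times\R$ and invariant under a non-trivial vertical translation. We say that an end is:
\begin{itemize}
\item \emph{cylindrical}, of \emph{unduloid type} or of \emph{nodoid type}, if its orbit converges to $e_0$, to the orbit of an unduloid or to that of a nodoid;
\item a \emph{chain of spheres}, if it has infinitely many necks, their sizes tend to $0$, and the pieces between them converge after vertical translations to the rotational $\cH$-sphere, smoothly away from the axis;
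\item \emph{graphical}, if it is a graph over the exterior of a ball, along which $\nu$ tends to a zero of $\ch$;
\item \emph{looping}, if it has infinitely many necks and their sizes tend to $-\infty$;
\item \emph{layered}, if it has infinitely many necks, all of positive size, and its bulge radii tend to $\infty$.
\end{itemize}
A point on the axis will be counted as a neck of size $0$.

\begin{teo}\label{class}
Let $\ch\in C^1([-1,1])$, normalized by $\ch(0)\geq0$. Every complete rotational $\cH$-hypersurface is properly immersed, and belongs to the following list.
\begin{enumerate}
\item The cylinder of radius $r_0$, if $r_0<\infty$.
\item For each $a\in\cZ$ with $B_\pm(a)<\infty$: an unduloid if $a>0$, a strictly convex sphere if $a=0$, and a nodoid if $a<0$.
\item For each $a\in\cZ$ with $B_\pm(a)=\infty$: an annulus with one neck and two graphical ends if $a\neq0$, and two entire graphs if $a=0$.
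\item Graphs over $\{|x|>r_0\}$ with one cylindrical and one graphical end. These can only exist if $\ch$ has a zero and $\ch'(0)\neq0$.
\item For each component $I=(\alpha,\omega)$ of $(-\infty,r_0)\setminus\cZ$, the \emph{transition hypersurfaces} that have a neck size in $I$. All their neck sizes lie in $I$ and form a strictly monotone sequence.
\end{enumerate}
A transition hypersurface that misses the axis is an annulus. It has an \emph{inner end}, towards which the neck sizes increase, and an \emph{outer end}. If $0\in I$, two of the transition hypersurfaces are disks, one with an inner end and one with an outer end. The ends are as follows.
\begin{enumerate}
\item[(a)] If $\omega=r_0$, the inner end is cylindrical. Otherwise $B_\pm(\omega)<\infty$, and it converges to the hypersurface of item 2 for $\omega$. It is of unduloid type, a chain of spheres or of nodoid type according as $\omega>0$, $\omega=0$ or $\omega<0$.
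\item[(b)] If $\alpha>-\infty$ and $B_\pm(\alpha)<\infty$, the outer end converges in the same way to the hypersurface of item 2 for $\alpha$. If $\alpha=-\infty$, it is looping when $\ch>0$, and graphical otherwise. If $\alpha>-\infty$ and $B_\pm(\alpha)=\infty$, it is graphical or layered.
\end{enumerate}
If $\ch>0$, items 3 and 4 and the graphical and layered ends do not occur, and a hypersurface is embedded if and only if it has no neck of negative size.
\end{teo}

In particular, there are no immersed rotational $\cH$-tori for any $\ch$. If $\ch$ is positive and even, then $B_+=B_-<\infty$ and we recover \cite[Theorem 4.1]{BGM1}.

\begin{proof}
\emph{Step 1: items 1 to 4.} Suppose that $\Sigma$ is not the cylinder and that all its arcs have $a=r_0$. By Lemma \ref{eq}, it consists of a single arc, with $b=\infty$. This gives item 4, by Lemmas \ref{arcs}(2) and \ref{eq}.

Suppose next that $\Sigma$ has a neck of size $a\in\cZ$. If $B_\pm(a)=\infty$ we obtain item 3. Otherwise the two arcs with neck size $a$ meet at a bulge. For $a=0$ they form a sphere, whose principal curvatures $p'$ and $p/x$ are positive by Lemma \ref{arcs}(3). For $a\neq0$ they form a closed orbit, whose vertical period is positive by the same lemma. If $a>0$, then $z'>0$ and $\Sigma$ is embedded. If $a<0$, it is not, by Step 5 below.

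\emph{Step 2: monotonicity of the necks.} It remains to treat the case where $\Sigma$ has a neck size in a component $I$. The change $(s,z)\mapsto(-s,-z)$ replaces $\ch(y)$ by $\ch(-y)$ and interchanges $B_+$ and $B_-$. So we may assume $B_+<B_-$ on $I$.

Let an arc of type $+$ with neck size $a$ be followed, at a bulge of radius $b$, by an arc of type $-$ with neck size $a'$. If $a\in I$, then $B_-(a)>b$. If $a'\in I$, then $B_+(a')<b$. In both cases $a<a'$ by Lemma \ref{mono}. For $t\in[a,a']$ with $t<r_0$ we have
$$B_+(t)\leq b\leq B_-(t),$$
where the first equality holds only for $t=a$ and the second only for $t=a'$. Hence $[a,a']\setminus\{r_0\}\subset I$. So the neck sizes stay in $I$ and increase strictly with $s$, while the bulge radii decrease strictly. In particular $\Sigma$ meets the axis at most once. This gives the statements on the topology.

\emph{Step 3: the inner end.} Assume that the curve does not reach the axis as $s$ increases. Since $B_+<\infty$ on $I$, either its last arc converges to $e_0$, or it has infinitely many necks.

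In the first case the end is cylindrical, and we check that $\omega=r_0$. If the last arc has neck size $r_0$, this follows from Step 2. If it has bulge radius $B_+(a)=r_0$, then $B_+=r_0<B_-$ on $[a,r_0)$ by Lemmas \ref{eq} and \ref{mono}.

In the second case the neck sizes $a_k$ increase to some $a_*\leq\omega$, and $b_k=B_+(a_k)=B_-(a_{k+1})$ decreases to some $b_*<\infty$. Suppose that $a_*=r_0$. Then $b_*=r_0$, for otherwise both arcs with bulge radius $b_*$ would have neck size $r_0$. Thus $x\to r_0$. Also $p\to1$, since $dp/dx$ is bounded. So the end is cylindrical.

If $a_*<r_0$, continuity gives $B_+(a_*)=B_-(a_*)=b_*$. Hence $a_*=\omega$ and $r_0<b_*<\infty$. By continuous dependence on the initial data at the bulges, the arcs converge to the two arcs with neck size $\omega$. The convergence is smooth if $\omega\neq0$, and smooth away from the axis if $\omega=0$. The lengths of the arcs and their increments of $z$ also converge; for $\omega=0$ this uses Lemma \ref{arcs}(4). The limit increments are positive, so the end is proper. This proves (a).

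\emph{Step 4: the outer end.} Assume that the curve does not reach the axis as $s$ decreases. Since $B_->r_0$ on $I$, either there is an arc with $b=\infty$, and the end is graphical, or there are infinitely many necks. In the second case their sizes decrease to $\alpha$, because a finite limit belongs to $\cZ$.

If $\alpha>-\infty$ and $B_\pm(\alpha)<\infty$, then $B_\pm<\infty$ on $I$. So the second case holds, and we conclude as in Step 3.

Let $\alpha=-\infty$. If $\ch>0$, then $B_\pm<\infty$ by Lemma \ref{arcs}(2), so the end is looping. It is proper because $x\to\infty$. If $\ch$ has a zero, one of $B_\pm$ is infinite on $(-\infty,0]$ by Lemma \ref{arcs}(3), so the first case holds.

Finally, let $\alpha>-\infty$ and $B_\pm(\alpha)=\infty$. Then both $f_\pm$ have zeros, so $(-\infty,0]\subset\cZ$ and $\alpha\geq0$. If there are infinitely many necks, the end is layered and $z'>0$ along it. Since $\theta'$ is bounded on $\{x\geq r_0/2\}$, each bulge contributes a fixed amount to $z$. So this end is proper too, and (b) is proved.

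\emph{Step 5: embeddedness.} Let $\Sigma$ have a neck of size $a<0$ with $B_\pm(a)<\infty$, say $B_+(a)\leq B_-(a)$, and suppose that it is embedded. Near the neck, the outgoing arc lies below the incoming one. So this remains true over $(|a|,B_+(a))$. If $B_+(a)=r_0$, this is absurd, since $z\to+\infty$ along the outgoing arc. Otherwise, after the next bulge the curve enters the region between both arcs. It cannot cross $x=B_+(a)$, since later bulges are not larger. So it is trapped in a compact set away from the axis, which contradicts properness.

Conversely, if $\ch>0$ and no neck size is negative, then $z'>0$ away from the axis by Lemma \ref{arcs}, and $\Sigma$ is embedded.
\end{proof}

\section{A converse to the Delaunay-type theorem}\label{sec:conv}

In \cite{BGM1}, the orbits around $e_0$ close up because the phase space is symmetric. We now show that they cannot all close up for any other reason.

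\begin{teo}\label{rig}
Let $\ch(0)>0$ and $0<a_0<r_0$. Assume that $\Sigma_a$ is an unduloid for every $a\in[a_0,r_0)$. Then $\ch(y)=\ch(-y)$ for every value $y$ of the angle function of $\Sigma_{a_0}$.
\end{teo}

We first recall some facts on the Loewner equation
\begin{equation}\label{loe}
\frac{dg}{dt}=\frac{2}{g-\lambda(t)},\qquad 0\leq t\leq T.
\end{equation}
Let $\U$ be the upper half-plane. A \emph{slit} is a simple arc that lies in $\U$ except for its initial point, which is real. Its other endpoint is its \emph{tip}.

\begin{enumerate}
\item[(L1)] (See \cite{MG,MR,Li}.) A slit has a unique parametrization $\gamma:[0,T]\to\overline\U$ such that there are conformal maps $g_t:\U\setminus\gamma[0,t]\to\U$ with $g_t(w)=w+2t/w+O(w^{-2})$ at infinity. They form the flow of \eqref{loe} for the continuous \emph{driving function} $\lambda(t)=g_t(\gamma(t))$. The map $g_T^{-1}$ extends continuously to $\overline\U$, and the only points that it identifies are the pairs $g_T(\gamma(t)^-)<g_T(\gamma(t)^+)$, $t<T$. Here $\gamma(t)^\mp$ are the left and right sides of $\gamma(t)$. These two points are the values at $T$ of the two real solutions of \eqref{loe} on $(t,T]$ that start from $\lambda(t)$, one on each side of $\lambda$.
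\item[(L2)] (Marshall--Rohde \cite{MR}, Lind \cite{Li}.) If $|\lambda(t)-\lambda(t')|\leq k|t-t'|^{1/2}$ with $k<4$, then $\lambda$ drives a slit, which is the image of a vertical segment under a quasiconformal self-map of $\U$.
\end{enumerate}
A slit as in (L2) is \emph{removable}: a homeomorphism of $\U$ that is conformal off the slit is conformal. Indeed, segments are removable for quasiconformal maps, and the slit has zero area.

The link with our problem is the following. On an interval of values $p>0$ where $f>0$, put
\begin{equation}\label{uc}
u=\frac1m\log p,\qquad c(u)=\frac{mp}{f(p)}.
\end{equation}
The curve $x=c$ is the locus of the minima of the arcs. Away from it, \eqref{arc} becomes
\begin{equation}\label{xu}
\frac{dx}{du}=\frac{cx}{x-c}=c+\frac{c^2}{x-c}.
\end{equation}
Define $t$, $\ell$, $\lambda$ and $g$ by
\begin{equation}\label{change}
dt=\tfrac12c^2\,du,\qquad d\ell=-c\,du,\qquad \lambda=c+\ell,\qquad g=x+\ell.
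\end{equation}
Then \emph{\eqref{xu} is exactly \eqref{loe}}. The function $\ell<\lambda$ is the real solution of \eqref{loe} that corresponds to the axis $x=0$. The two branches of an arc that issue from its minimum are the two real solutions in (L1).

\begin{proof}[Proof of Theorem \ref{rig}]
There are closed orbits through points arbitrarily close to $e_0$, so $e_0$ is neither a sink nor a source. Hence $\ch'(0)=0$, and no arc converges to $e_0$.

Let $q_\pm$ be the minima of the two arcs with neck size $a_0$, and let $q=\max\{q_+,q_-\}$. By Lemma \ref{arcs}(3), $f_\pm>0$ on $[q,1]$. Let $p_1$ be the smallest number in $[q,1]$ such that $f_+=f_-$ on $[p_1,1]$. We claim that $p_1=q$. If so, the arc with minimum $q$ solves both equations \eqref{arc}. Thus $q_+=q_-$, and the theorem follows.

Assume that $p_1>q$. Let $u_1$ correspond to $p_1$, and let $c_1=c_+(u_1)=c_-(u_1)$. Define $\lambda_\pm$ by \eqref{change}, with $\ell_\pm=0$ at $u_1$.

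The $\frac12$-H\"older constant of $f_\pm$ on $[p_1-\ep,p_1]$ tends to $0$ with $\ep$. This is clear if $p_1<1$. If $p_1=1$, it follows from $\ch'(0)=0$ and from
$$|f_\pm(p)-f_\pm(p')|\leq n\sqrt{2|p-p'|}\,\max_{|y|\leq\sqrt{2\ep}}|\ch'(y)|.$$
Since $t$ is a bi-Lipschitz function of $u$ and $\ell_\pm$ is Lipschitz, (L2) applies to $\lambda_\pm$ on every short interval ending at $u_1$.

By (L1), for each $\xi<c_1$ close to $c_1$, the arc of type $\pm$ through $(\xi,p_1)$ has its minimum slightly below $p_1$. It returns to the level $p_1$ at a point $\phi_\pm(\xi)>c_1$. This arc lies above the arc of the same type with neck size $a_0$, so its neck size is in $(a_0,r_0)$.

Now, the two arcs through $(\xi,p_1)$ solve the same equation \eqref{xu} for $u\geq u_1$, so they have the same neck size. By hypothesis, they have the same bulge radius. Solving \eqref{xu} back from the bulge to $u_1$, we obtain $\phi_+(\xi)=\phi_-(\xi)$.

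Fix one such $\xi$, and let $u_\pm<u_1$ be the levels of the minima of those two arcs. Let $K_\pm$ be the slit driven by $\lambda_\pm$ over $[u_\pm,u_1]$, and let $g_\pm:\U\setminus K_\pm\to\U$ be its normalized map. By (L1), $g_+^{-1}$ and $g_-^{-1}$ identify the same pairs of points, namely $\xi'$ and $\phi_\pm(\xi')$ for $\xi\leq\xi'<c_1$. Hence $g_-^{-1}\circ g_+$ extends to a homeomorphism of $\U$. It is conformal by removability, and it is the identity by the normalization at infinity.

Thus $K_+=K_-$. So $\lambda_+=\lambda_-$ as functions of $t$, on the same interval. Then $\ell_+=\ell_-$, because both solve \eqref{loe} and have the same final value. Therefore $c_+=c_-$ as functions of $t$, and also as functions of $u$, since $du=2\,dt/c^2$. This means that $f_+=f_-$ on an interval to the left of $p_1$, contrary to the choice of $p_1$.
\end{proof}

\begin{teo}\label{iff}
For $\ch\in C^1([-1,1])$, the following conditions are equivalent.
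\begin{enumerate}
\item $\ch$ is even and has no zeros.
\item Every complete rotational $\cH$-hypersurface is a cylinder, a sphere, an unduloid or a nodoid.
\item Every complete embedded rotational $\cH$-hypersurface is compact or invariant under a non-trivial vertical translation.
\end{enumerate}
\end{teo}

\begin{proof}
That 1 implies 2 is \cite[Theorem 4.1]{BGM1}, and 2 clearly implies 3. Assume 3. If $\ch$ had a zero, one of the arcs with $a=0$ would generate an entire graph, by Lemma \ref{arcs}(3). So we may assume $\ch>0$.

Suppose that a component $I$ of $(-\infty,r_0)\setminus\cZ$ meets $(0,r_0)$. If $0\notin I$, all its transition hypersurfaces are embedded. If $0\in I$, the disk with an inner end is embedded. These hypersurfaces are not compact. They are not periodic either, since their neck sizes are strictly monotone. Hence $(0,r_0)\subset\cZ$, and Theorem \ref{rig} applies to every $a_0\in(0,r_0)$. By Lemma \ref{arcs}(4), the minimum of $p$ on $\Sigma_{a_0}$ tends to $0$ with $a_0$. So $\ch$ is even.
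\end{proof}

\section{Examples beyond the even case}\label{sec:ex}

In this section we examine what the set $\cZ$ can look like. Its negative part, which describes the nodoids, is quite restricted even though $\ch$ is only $C^1$.

\begin{pro}\label{dich}
Let $\ch>0$. Then either $(-\infty,0]\subset\cZ$, or $\cZ\cap(-\infty,-\ep]$ is finite for every $\ep>0$. Moreover,
\begin{equation}\label{lam}
\lim_{a\to-\infty}\big(B_+(a)-B_-(a)\big)=2\int_0^1\Big(\frac1{f_+}-\frac1{f_-}\Big)\,dp.
\end{equation}
\end{pro}

\begin{proof}
Let $J$ be the open interval where $a<0$ and $B_\pm(a)>r_0$. It contains the negative part of $\cZ$. For $a\in J$, the arcs solve
\begin{equation}\label{xp}
\frac{dx}{dp}=\frac{x}{xf(p)-mp},\qquad -1\leq p\leq1,\qquad x(-1)=-a,
\end{equation}
with positive denominator. The right-hand side is analytic in $x$, so $B_\pm$ is analytic on $J$. The function $v=1/x$ solves $dv/dp=-v^2/(f-mpv)$, which is analytic at $v=0$. Hence $B_\pm(a)+a=\int_{-1}^1dp/(f_\pm-mpv)$ is analytic in $1/a$ at $0$, and this gives \eqref{lam}.

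So, if $\cZ$ accumulates at $-\infty$ or at a negative number, then $J\subset\cZ$. As $\cZ$ is closed, this forces $J=(-\infty,0)$ and $0\in\cZ$.
\end{proof}

To construct examples we reverse the argument of Section \ref{sec:conv}, and pass from slits to functions. We call a slit $K$ \emph{smooth} if it starts at $0$ and $K\setminus\{0\}$ is a regular $C^\infty$ curve, up to the tip.

\begin{lem}\label{dict}
Let $K$ be a smooth slit, and let $G:\U\setminus K\to\U$ be the conformal map with $G(w)=w+O(1)$ and $G(0^-)=0$. There is a positive $C^\infty$ function $f$ on an interval $(p_0,1]$, $p_0\geq0$, with the following properties. The value of $G$ at the tip is $m/f(1)$. For each interior point $\zeta$ of $K$, equation \eqref{arc} has an arc with neck size $G(\zeta^-)$ and bulge radius $G(\zeta^+)$.

If $n=2$ and $K$ starts with a vertical segment, then $p_0=0$ and $f$ is constant near $0$. In that case, after extending $f$ evenly,
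\begin{equation}\label{odd}
B(G(-\xi))=G(\xi)\qquad\text{for all }\xi>0.
\end{equation}
\end{lem}

\begin{proof}
We first check that the driving function is $C^\infty$ on $(0,T]$, following the method of Earle and Epstein \cite{EE}. Prolong $K$ smoothly beyond its tip, and parametrize it regularly as $\gamma(\tau)$. Let $g^\tau$ be the normalized map of $\gamma[0,\tau]$, and let $t(\tau)$ be the corresponding Loewner time.

Fix $\tau_0>0$. Let $\varphi_\ep$ be the flow of a smooth vector field that is supported near $\gamma(\tau_0)$ and tangent to the curve, with $\varphi_\ep(\gamma(\tau_0))=\gamma(\tau_0+\ep)$. Then $W_\ep=g^{\tau_0+\ep}\circ\varphi_\ep\circ(g^{\tau_0})^{-1}$ extends by reflection to a quasiconformal map of the plane, with
$$W_\ep(w)=w+2\big(t(\tau_0+\ep)-t(\tau_0)\big)/w+O(w^{-2}).$$
Its Beltrami coefficient is supported in a fixed compact set and depends smoothly on $\ep$ in $L^\infty$. By the Ahlfors--Bers theorem on dependence on parameters \cite{AB}, $W_\ep$ depends smoothly on $\ep$, locally uniformly in $w$. Since $W_\ep$ sends $\lambda(t(\tau_0))$ to $\lambda(t(\tau_0+\ep))$, both $t$ and $\lambda\circ t$ are smooth in $\tau$.

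In the coordinate $\sqrt{w-\gamma(\tau_0)}$, the domain of $g^{\tau_0}$ has smooth boundary near the tip. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}, $g^{\tau_0}$ is there a diffeomorphism up to the boundary. So ${\rm Im}\,g^{\tau_0}(\gamma(\tau_0+\ep))\geq k\sqrt\ep$ for small $\ep>0$ and some $k>0$. By \eqref{loe}, this quantity is at most $2\sqrt{t(\tau_0+\ep)-t(\tau_0)}$. Hence $t'(\tau_0)>0$, and $\lambda$ is smooth in $t$.

Now put $\ell(t)=g_t(0^-)$, $c=\lambda-\ell>0$ and $u(t)=-\int_t^T2c^{-2}\,dt$, and define $f$ by \eqref{uc}. Then \eqref{change} holds and $G=g_T-\ell(T)$. So the first assertion follows from (L1).

If $K$ starts vertically, then $\lambda=0$ and $c=2\sqrt t$ for small $t$. Hence $c$ is a constant multiple of $e^u$ there. For $m=1$ this means that $p_0=0$ and that $f$ is constant near $0$. The functions $g_t(\pm\xi)-\ell(t)$ solve the differential equation in \eqref{xp} for $0\leq p\leq1$, and go from $\pm\xi$ to $G(\pm\xi)$. That equation is invariant under $(x,p)\mapsto(-x,-p)$. So the arc through $(\xi,0)$ meets $p=1$ at $x=G(\xi)$, and meets $p=-1$ at $x=-G(-\xi)$. This is \eqref{odd}.
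\end{proof}

We will deform slits by means of the classical smooth welding theorem (see e.g. \cite{Ki}). Combined with the Riemann mapping theorem, it reads as follows.

\begin{enumerate}
\item[(W)] Let $\Omega$ be $\U$ or a disk, let $C\subset\Omega$ be a $C^\infty$ Jordan curve, and let $\psi$ be an orientation preserving $C^\infty$ diffeomorphism of $C$. There exist a $C^\infty$ Jordan curve $C'\subset\Omega$ and conformal maps $S_{\rm in},S_{\rm out}$ from the inner and outer components of $\Omega\setminus C$ onto those of $\Omega\setminus C'$, which are $C^\infty$ diffeomorphisms up to $C$ and satisfy $S_{\rm out}=S_{\rm in}\circ\psi$ on $C$. The pair $S=(S_{\rm in},S_{\rm out})$ is unique up to automorphisms of $\Omega$.
\end{enumerate}
The map $S$ is analytic across $\partial\Omega$, and across every open arc on which $\psi$ is the identity. When $\Omega=\U$ we normalize it by $S(0)=0$ and $S(w)=w+O(1)$.

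\begin{teo}\label{real}
Let $n\geq2$, and let $E$ be a relatively closed subset of $(0,1)$, possibly empty, that does not accumulate at $0$. There is a positive $\ch\in C^1([-1,1])$ with $r_0=1$ and $\cZ=E$. Thus there is no rotational sphere and no nodoid, and the neck sizes of the unduloids are exactly the points of $E$.
\end{teo}

\begin{proof}
Let $K_-=[0,i]$, so that $G_-(w)=1+\sqrt{w^2+1}$ and $G_-((i\tau)^\pm)=1\pm\sqrt{1-\tau^2}$. The neck size $a\in(0,1)$ corresponds to $\tau(a)=\sqrt{a(2-a)}$. Fix $a_1\in(0,1)$ with $E\subset(a_1,1)$. Choose $\delta\in C^\infty(\R)$ with $\delta\geq0$ and $|\delta'|<1$, whose zero set is
$$(-\infty,\tau(a_1/2)]\cup\tau(E)\cup[1,\infty).$$
Let $C\subset\U$ be a smooth Jordan curve that contains the segment $i[\tau(a_1/4),2]$ and otherwise lies in ${\rm Re}\,w>0$. Apply (W) with $\psi(i\tau)=i(\tau-\delta(\tau))$ on that segment, and $\psi={\rm id}$ elsewhere.

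Then $S$ maps $\U\setminus K_-$ conformally onto the complement of a smooth slit $K_+$, with $G_+=G_-\circ S^{-1}$. Lemma \ref{dict} gives functions $f_\pm$ with $f_\pm(1)=m$ such that, for $0<a<1$ and $\tau=\tau(a)$,
$$B_-(a)=2-a,\qquad B_+(a)=1+\sqrt{1-(\tau-\delta(\tau))^2}.$$
So $B_+\geq B_-$ on $[a_1,1)$, with equality exactly on $E$.

It remains to modify $f_\pm$ for small $p$. Choose $a_2\in(0,a_1)$ with $2-a_2<B_+(a_1)$. Change $f_-$ below the minimum of its arc with neck size $a_2$, so that it becomes smooth and positive on $[0,1]$, and constant near $0$. Since $p'\geq\frac12\min f_-$ for large $x$, there is a constant $k$ with $B_-(a)\leq|a|+k$ for all $a$.

Let $q_2<q_1$ be the minima of the arcs of $f_+$ with neck sizes $a_2$ and $a_1$, and let $q_2<q_3<q_1$. Replace $f_+$ by a smooth positive function on $[0,1]$ that is unchanged on $[q_1,1]$, is not larger on $[q_2,q_1]$, and equals a small constant $\ep$ on $[0,q_3]$. This does not affect $B_+$ on $[a_1,1)$. For $a\in[a_2,a_1]$ we have
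$$B_+(a)\geq B_+(a_1)>2-a_2\geq B_-(a).$$
For $a\leq a_2$, by comparison, the arc of $f_+$ reaches the level $q_2$. It must then climb to $q_3$ with $p'\leq\ep$. So $B_+(a)\geq|a|+(q_3-q_2)/\ep>B_-(a)$ if $\ep$ is small enough.

Finally, put
\begin{equation}\label{defh}
\ch(y)=\tfrac1n f_\pm\big(\sqrt{1-y^2}\big)\qquad\text{for }\pm y\geq0.
\end{equation}
This function is constant near $\pm1$, and it is $C^1$ at $0$ with $\ch'(0)=0$. It satisfies $r_0=1$ and $\cZ=E$.
\end{proof}

\begin{pro}
Each of the seven types of ends in Theorem \ref{class} occurs for some $n$ and $\ch$.
\end{pro}

\begin{proof}
Theorem \ref{real} with $E=\{1/2\}$ gives cylindrical, unduloid type and looping ends. Graphical ends appear whenever $\ch$ has a zero.

For layered ends, take $n=2$ and $\ch(y)=(1-y^2)(2+y)$. Arcs with $a>0$ have $p>0$, since $p\equiv0$ is a solution. They satisfy $(xp)'\geq2(xp)^2/x$, so $b<\infty$. By comparison and Lemma \ref{eq}, $B_+<B_-$ on $(0,r_0)$. Also $B_\pm(0)=\infty$. So the outer ends for $I=(0,r_0)$ are layered.

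Next, let $\chi\geq0$ be a non-zero smooth function with compact support in $(0,1)$. Put $X(p)=p+\ep\chi(p)$ for a small $\ep>0$, and take $f_-=n$ and $f_+=1/X'+mp/X$. Both functions equal $n$ near $p=1$ and on some interval $[0,q]$. Their arcs with $a=0$ are $x=p$ and $x=X(p)$, so $B_\pm(0)=1$. The limit \eqref{lam} equals $2\ep mn^{-2}\int_0^1(\chi/p)\,dp+O(\ep^2)>0$.

We claim that $B_\pm|_{(-\infty,0]}$ extends analytically across $0$. The value $\xi=x(-q)$ of the solution of \eqref{xp} is analytic in $a$ near $0$, and vanishes at $0$. On $|p|\leq q$ the quantity $x^m(p-x)$ is constant. So $\rho=x(q)$ solves $\rho^m(\rho-q)=\xi^m(\xi+q)$, and it is analytic in $\xi$, with $\rho=q$ at $\xi=0$. Finally, $B_\pm$ is analytic in $\rho$. This proves the claim.

It follows that $0$ is isolated in $\cZ\cap(-\infty,0]$. So some component has $\omega=0$, and this gives chains of spheres. Now increase $f_+$ slightly on a compact subinterval of $(0,1)$. Then $B_+(0)<B_-(0)$, while \eqref{lam} stays positive. So $\min\cZ$ exists and is negative, and this gives ends of nodoid type.
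\end{proof}

In view of Theorem \ref{rig}, one might expect the first alternative of Proposition \ref{dich} to force evenness too. Our last example shows that it does not. It may be compared with the non-universal centers of Abel equations, see \cite{Ga}. We construct it only for $n=2$.

\begin{teo}\label{nod}
For $n=2$ there is a positive, non-even $\ch\in C^\infty([-1,1])$ such that $\cZ$ contains $(-\infty,\ep]\cup[r_0-\ep,r_0)$ for some $\ep>0$. In particular, there are a rotational $\cH$-sphere and nodoids of every negative neck size, and every complete rotational $\cH$-surface stays at bounded distance from the axis.
\end{teo}

\begin{proof}
By \eqref{odd}, we look for two slits whose complements are related by a conformal map that is odd on $\R$ but does not extend across the slit. Let $\sigma(w)=-\bar w$, let $D=\{|w-3i|<1\}$, and let $C=\partial D$. Choose a smooth slit $K_+$ as follows:
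\begin{itemize}
\item it starts with a vertical segment, and stays outside $\overline D$ until it merges with $C$;
\item it then runs along an arc $A\subsetneq C$ whose interior contains the closed right half of $C$;
\item it then enters $D$ and stays there.
\end{itemize}
The arc $J=\overline{C\setminus A}$ is a compact subset of the open left half of $C$.

Take a compact subarc $\beta\subset K_+\cap D$ that avoids the tip, and complete it to a smooth Jordan curve in $D$. Apply (W) in $D$ to a non-trivial diffeomorphism of that curve supported in the interior of $\beta$. We obtain a conformal map $F$ from $D\setminus\beta$ onto the complement in $D$ of a smooth arc. Its boundary values from the two sides of $\beta$ differ at some point. It extends analytically across $C$, and after composing with an automorphism of $D$ we may assume that $F(J)=J$.

Since $J$ lies in the open left half of $C$, there is an orientation preserving diffeomorphism $\psi$ of $C$ that commutes with $\sigma$ and agrees with $F$ on a neighborhood of $J$. Let $S$ be given by (W) for $\U$, $C$ and $\psi$. By uniqueness, $S$ commutes with $\sigma$. Define
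$$\Phi=S_{\rm out}\ \text{ on }\U\setminus\overline D,\qquad \Phi=S_{\rm in}\circ F\ \text{ on }D\setminus\beta.$$
The two expressions agree on $C$ near $J$. Hence $\Phi$ is conformal across $C$ there, in particular at the endpoints of $A$. Also $S_{\rm out}(A)=S_{\rm in}(F(A))$, because $\psi(A)=F(A)=A$. It follows that $\Phi$ maps $\U\setminus K_+$ conformally onto the complement of a smooth slit $K_-$, and sends tip to tip. Since $S$ commutes with $\sigma$, the slit $K_-$ starts with a vertical segment and $\Phi$ is odd on $\R$.

The maps of Lemma \ref{dict} satisfy $G_-\circ\Phi=G_+$. So the resulting functions have $f_+(1)=f_-(1)$, and \eqref{defh} defines a positive $\ch\in C^1([-1,1])$ that is constant near $\pm1$. By \eqref{odd}, for every $\xi>0$,
$$B_-\big(G_+(-\xi)\big)=B_-\big(G_-(-\Phi(\xi))\big)=G_-(\Phi(\xi))=G_+(\xi)=B_+\big(G_+(-\xi)\big).$$
Thus $(-\infty,0]\subset\cZ$.

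For an interior point $\zeta$ of $K_+$, the neck size $G_+(\zeta^-)$ belongs to $\cZ$ if and only if $\Phi(\zeta^-)=\Phi(\zeta^+)$. This holds near both endpoints of $K_+$, and fails somewhere on $\beta$. So $\cZ$ contains the required intervals, but $B_+\neq B_-$, and $\ch$ is not even. By Theorem \ref{rig}, $\ch$ is even near $0$, and so it is $C^\infty$ by \eqref{defh}.

Finally, by Theorem \ref{class}, every transition surface is an embedded annulus that joins two different unduloids. Hence it stays at bounded distance from the axis.
\end{proof}

\end{document}
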